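\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\sB{\mathscr{B}}
\newcommand\sC{\mathscr{C}}
\newcommand\sJ{\mathscr{J}}
\newcommand\sM{\mathscr{M}}
\newcommand\sN{\mathscr{N}}
\newcommand\sS{\mathscr{S}}
\newcommand\sZ{\mathscr{Z}}
\newcommand\pr{\mathsf{p}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\YM}{\mathscr{Y}\!\!\mathscr{M}}

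\begin{document}

\title[Flat connections and the endpoint Morrey norm]{Flat Connections and {\L}ojasiewicz--Simon Inequalities for Curvature Small in the Endpoint Morrey Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group and $X$ a closed Riemannian manifold of dimension $d\geq2$. We prove that a principal $G$-bundle over $X$ is flat as soon as it carries a connection $A$ for which $r^{2-d}\int_{B(x,r)}|F_A|$ is uniformly small. This is the weakest scale-invariant integral norm of $|F_A|$, and the result extends theorems of Uhlenbeck, Feehan, and Sil. For every $p\geq1$, we show that a bundle carries a connection with $L^p$-small curvature if and only if it is flat over the $\lfloor 2p\rfloor$-skeleton. Under the Morrey hypothesis we also put $A$ in Coulomb gauge relative to a flat connection, bound their $W^{1,p}$ distance by a power of the curvature, identify the possible powers in terms of $\pi_1(X)$ and $G$, and prove a {\L}ojasiewicz--Simon gradient inequality for the Yang--Mills energy. Over K\"ahler manifolds the best distance and gradient exponents are either $(1,1/2)$ or $(1/2,3/4)$.
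\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a compact Lie group and $(X,g)$ a closed, connected, smooth Riemannian manifold of dimension $d\geq2$. Uhlenbeck \cite[Corollary 4.3]{UhlChern} showed that a principal $G$-bundle over $X$ admits a flat connection if it admits one whose curvature is small in $L^p$, where $p>d/2$. Feehan \cite[Theorem 1]{FeehanOptimal} reached the critical exponent $p=d/2$ for $d\geq3$; see also Sil \cite[Theorem 3]{SilCritical}. Sil \cite[Theorem 5]{SilSuper} then weakened the hypothesis, for $d\geq 3$, to smallness of the Morrey norm
\begin{equation}\label{eq:Morrey_m}
\sup_{x,r}\left(r^{2m-d}\int_{B(x,r)}|F_A|^m\right)^{1/m},\qquad \max\{1,\sqrt d/2\}<m\leq d/2.
\end{equation}
These proofs start from local Coulomb gauges, which were constructed by Uhlenbeck \cite{UhlLp} for Lebesgue norms and by Meyer and Rivi\`ere \cite{MeyerRiviere} and Tao and Tian \cite{TaoTian} for Morrey norms. The construction breaks down at $m=1$, because the Calder\'on--Zygmund estimate fails and the quadratic term in the curvature is no longer controlled in $L^1$.

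In this article we treat $m=1$, and hence every $m\geq1$, in all dimensions. Theorem \ref{mainthm:flat} gives the flat connection together with a pointwise estimate. It has a version with no global smallness hypothesis, from which we deduce in Theorem \ref{mainthm:skeleton} what $L^p$-small curvature implies for each $p\geq 1$. Theorem \ref{mainthm:Coulomb} supplies a global Coulomb gauge and a Sobolev distance estimate with the best possible exponent. Theorems \ref{mainthm:gradient} and \ref{mainthm:Kahler} concern gradient inequalities for the Yang--Mills energy.

\subsection{Existence of a flat connection in the endpoint Morrey norm}
For a section $f$ of a Riemannian vector bundle over $X$, set
\begin{gather*}
\sM f(x):=\sup_{r>0}r^{2-d}\int_{B(x,r)}|f|,\qquad \|f\|_*:=\sup_{x\in X}\sM f(x),\\
I_1f(x):=\int_X\frac{|f(z)|}{\dist(x,z)^{d-1}}\,dz.
\end{gather*}
We regard $G$ as a subgroup of a unitary group $\mathrm U(N)$.

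\begin{defn}[Admissible exponent]\label{defn:admissible}
Choose a presentation of $\pi_1(X)$ with $n$ generators and relators $w_1,\ldots,w_l$, so that $\Hom(\pi_1(X),G)\subset G^n$. We call $\lambda\in(0,1]$ \emph{admissible} if there is a constant $C$ such that
\[
\dist\big(\rho,\Hom(\pi_1(X),G)\big)\leq C\Big(\sum_{i=1}^l|w_i(\rho)-1|\Big)^\lambda\quad\text{for all }\rho\in G^n.
\]
\end{defn}

Admissible exponents exist by the {\L}ojasiewicz inequality \cite[Section 2.6]{BCR}, and they do not depend on the presentation (Lemma \ref{lem:presentation}). For example, $\lambda=1$ is admissible when $\pi_1(X)$ is trivial or free.

\begin{mainthm}[Existence of a flat connection and pointwise distance estimate]\label{mainthm:flat}
There is a constant $\eps_0=\eps_0(g,G)>0$ such that the following hold for every smooth principal $G$-bundle $P$ over $X$.
\begin{enumerate}
\item If $P$ carries a connection $A$ of class $W^{1,d/2}$ with $\|F_A\|_*<\eps_0$, then $P$ carries a smooth flat connection.
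\item Let $A$ be any smooth connection on $P$ for which $\Omega_A:=\{x\in X:\sM F_A(x)\leq\eps_0\}$ is non-empty. Then there are a principal $G$-bundle $Q$ over $X$, a smooth flat connection $\Gamma$ on $Q$, and a smooth isomorphism $u:P\to Q$ over an open neighborhood of $\Omega_A$, such that for every admissible $\lambda$,
\begin{equation}\label{eq:pointwise}
|A-u^*\Gamma|\leq C(g,G,\lambda)\left(I_1F_A+\|F_A\|_{L^1(X)}^\lambda\right)\quad\text{on }\Omega_A.
\end{equation}
\end{enumerate}
\end{mainthm}

We prove Theorem \ref{mainthm:flat} in Section \ref{sec:flat}.

\begin{rmk}[Comparison with earlier hypotheses]
By H\"older's inequality, $\|F_A\|_*$ is at most a constant times the norm \eqref{eq:Morrey_m} for any $m\geq1$. It is also bounded by the $L^{d/2}$ norm and, when $d\geq3$, by the weak $L^{d/2}$ norm. For $d=2$ it is the $L^1$ norm. Thus Theorem \ref{mainthm:flat} contains \cite[Theorem 1]{FeehanOptimal} and removes the restriction on $m$ in \cite[Theorem 5]{SilSuper}. We note that Sil also allows non-smooth bundles, which we do not consider.
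\end{rmk}

\begin{rmk}[Optimality of the norm]
On $\RR^d$, any norm that dominates $\int_{B(0,1)}|f|$ and is invariant under translations and the scaling $f\mapsto r^2f(r\,\cdot)$ of curvature must dominate $\|f\|_*$. Scale invariance cannot be relaxed either: by Remark \ref{rmk:weight}, the theorem fails if $r^{2-d}$ is multiplied by any bounded weight that tends to zero with $r$.
\end{rmk}

\begin{rmk}[Method of proof]
We replace $A$ by a smoothed connection at each scale $r$, and assemble these into one connection over a subset of $X\times(0,r_0]$. Its curvature is bounded by averages of $|F_A|$, and parallel transport in $r$ produces $u$. No elliptic estimate is used. The model is the averaging of Sobolev and BMO maps by Schoen and Uhlenbeck \cite{SchoenUhlenbeck} and Brezis and Nirenberg \cite{BrezisNirenberg}. We also use the universal connection of Narasimhan and Ramanan \cite{NarasimhanRamanan} and the idea, found in \cite{TaoTian}, of averaging over the center of a radial gauge.
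\end{rmk}

\subsection{Curvature small in $L^p$ for arbitrary $p$}
Fix a smooth triangulation of $X$ and let $X^{(k)}$ denote its $k$-skeleton.

\begin{mainthm}[Flatness over skeleta]\label{mainthm:skeleton}
Let $p\in[1,\infty)$ and $k=\min\{d,\lfloor2p\rfloor\}$. There is a constant $\eps=\eps(g,G,p)>0$ such that the following are equivalent for every smooth principal $G$-bundle $P$ over $X$.
\begin{enumerate}
\item Some smooth connection $A$ on $P$ obeys $\|F_A\|_{L^p(X)}\leq\eps$.
\item Over $X^{(k)}$, the bundle $P$ is isomorphic to the restriction of a flat bundle over $X$.
\item The infimum of $\|F_A\|_{L^p(X)}$ over smooth connections on $P$ is zero.
\end{enumerate}
\end{mainthm}

We prove Theorem \ref{mainthm:skeleton} in Section \ref{sec:skeleton}. The theorems of Uhlenbeck and Feehan are the case $k=d$. For $p=2$ and any $d\geq4$, the infimum of the Yang--Mills energy is zero if $P$ is flat over $X^{(4)}$, and otherwise it exceeds a positive constant independent of $P$.

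\begin{rmk}[Related results of White and Isobe]
The link between Sobolev exponents and skeleta is due to White \cite{White} in the case of maps, and we use his generic translation and squeezing arguments. Isobe \cite{Isobe} developed a corresponding topology for Sobolev bundles, with applications to the Yang--Mills functional. We do not claim the qualitative role of the skeleton as new. The point of Theorem \ref{mainthm:skeleton} is a threshold that is uniform in $P$ and exists for every $p\geq1$.
\end{rmk}

\subsection{Coulomb gauge and the optimal distance estimate}
Uhlenbeck's corollary included a bound, linear in $\|F_A\|_{L^p}$, for the $W^{1,p}$ distance to a flat connection. An example of Mrowka shows that it fails in general. For curvature small in $L^p$ with $p>d/2$, Feehan \cite[Theorem 9 and Appendix A]{FeehanMorse} proved the bound with some power $\|F_A\|_{L^p}^\lambda$. Earlier, Fukaya \cite[Proposition 3.1]{Fukaya} had treated anti-self-dual connections, with an exponent coming from the representation variety, and Nishinou \cite{Nishinou} had obtained $\lambda=1/2$ for $\mathrm{SU}(2)$ over the two-torus.

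\begin{mainthm}[Coulomb gauge and Sobolev distance estimate]\label{mainthm:Coulomb}
Let $p\in(1,\infty)$ and let $\lambda$ be admissible. There are positive constants $\eps$ and $C$, depending only on $g,G,p,\lambda$, such that if $A$ is a smooth connection on a principal $G$-bundle $P$ with $\|F_A\|_*\leq\eps$, then there is a smooth flat connection $\Gamma$ on $P$ with
\begin{equation}\label{eq:Sobolev}
d_\Gamma^*(A-\Gamma)=0,\qquad \|A-\Gamma\|_{W^{1,p}_\Gamma(X)}\leq C\left(\|F_A\|_{L^p(X)}+\|F_A\|_{L^1(X)}^\lambda\right).
\end{equation}
Conversely, let $\lambda\in(0,1]$. Suppose that for every smooth $G$-connection $A$ over $X$ with $\|F_A\|_{L^\infty}$ below a fixed threshold, there is a smooth flat connection $\Gamma$ on the same bundle with $\|A-\Gamma\|_{L^1}\leq C\|F_A\|_{L^\infty}^\lambda$, for a fixed $C$. Then $\lambda$ is admissible.
\end{mainthm}

We prove Theorem \ref{mainthm:Coulomb} in Section \ref{sec:Coulomb}. The possible exponents therefore depend on neither $g$, nor $p$, nor $d$.

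\subsection{{\L}ojasiewicz--Simon gradient inequalities}
Let $\YM(A)=\frac12\|F_A\|_{L^2(X)}^2$, so that $\YM'(A)v=(F_A,d_Av)_{L^2(X)}$. Feehan \cite[Theorem 6]{FeehanOptimal} proved the gradient inequality with exponent $1/2$ in an $L^d$ neighborhood (for $d\geq3$) of a flat connection with $H^2_\Gamma(X;\ad P)=0$. The next result needs neither a regular flat connection nor a preferred gauge.

\begin{mainthm}[Gradient inequality for curvature small in the endpoint Morrey norm]\label{mainthm:gradient}
There are constants $\eps,Z>0$ and $\theta\in[1/2,1)$, depending only on $g$ and $G$, such that every smooth $G$-connection $A$ over $X$ with $\|F_A\|_*\leq\eps$ obeys
\begin{equation}\label{eq:gradient}
\|\YM'(A)\|_{W_A^{-1,2}(X)}\geq Z\min\left\{\YM(A)^{1/2},\YM(A)^\theta\right\}.
\end{equation}
If $\lambda=1$ is admissible, one may take $\theta=1/2$.
\end{mainthm}

\begin{mainthm}[Optimal exponents over K\"ahler manifolds]\label{mainthm:Kahler}
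Suppose that $X$ admits a K\"ahler structure, not necessarily related to $g$. Then $\lambda=1/2$ is admissible and \eqref{eq:gradient} holds with $\theta=3/4$. Moreover:
\begin{enumerate}
\item If the map $H^1_\Gamma(X;\ad P)\ni h\mapsto[h\wedge h]\in H^2_\Gamma(X;\ad P)$ vanishes for every flat $G$-bundle $(P,\Gamma)$ over $X$, then $\lambda=1$ is admissible and \eqref{eq:gradient} holds with $\theta=1/2$.
\item Otherwise, no $\lambda>1/2$ is admissible and \eqref{eq:gradient} fails for every $\theta<3/4$.
\end{enumerate}
The second case occurs whenever $b_1(X)>0$ and the Lie algebra $\fg$ is non-abelian.
\end{mainthm}

We prove Theorems \ref{mainthm:gradient} and \ref{mainthm:Kahler} in Section \ref{sec:gradient}.

\begin{rmk}[Earlier appearances of the exponent $3/4$]
Fisher \cite[Theorem 4.7]{Fisher} established this exponent for the norm-square of a linear moment map. Amdeberhan and H\`a \cite{AmdeberhanHa} showed that it is the optimal Yang--Mills exponent at the product connection over the flat two-torus for non-abelian $\fg$, and over flat tori of any dimension $d\geq 2$ for $\mathrm{SU}(2)$. Theorem \ref{mainthm:Kahler} covers all flat connections over all closed K\"ahler manifolds, including all Riemann surfaces. For general $X$, we do not determine the best $\theta$.
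\end{rmk}

\subsection{Notation}
Matrices carry the Hilbert--Schmidt norm, and $\Phi^\dagger$ is the adjoint of $\Phi$. We write $\|\cdot\|_t$ for the norm of $L^t(X)$ and $t'$ for the dual exponent. The letter $C$ denotes a constant that may change from line to line. It depends on $g$, $G$, and the exponents in use, but never on $A$ or $P$.

\section{Existence of a flat connection}\label{sec:flat}
This section proves Theorem \ref{mainthm:flat}. In Section \ref{subsec:classifying} we build a connection from any approximate cocycle of constants on a Whitney cover. Section \ref{subsec:largest} describes the largest scale of the cover. In Section \ref{subsec:cochain} we attach an approximate cocycle to a given connection and compare the two connections.

\subsection{Approximate cocycles and classifying maps}\label{subsec:classifying}
Fix $r_0\in(0,1]$ so small that balls of radius at most $28r_0$ are geodesically convex and normal coordinates on them distort lengths by at most a factor of two. For each integer $j\geq0$, choose a maximal $2^{-j}r_0$-separated subset $\{x_\alpha\}_{\alpha\in\sJ_j}$ of $X$, and put $r_\alpha=2^{-j}r_0$ for $\alpha\in\sJ_j$. Give $Y=X\times(0,r_0]$ the product metric, and cover it by the sets
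\[
U_\alpha:=\{(x,r)\in Y:\ x\in B(x_\alpha,2r_\alpha),\ r_\alpha/2<r<2r_\alpha\}.
\]
Call $\alpha$ and $\beta$ \emph{neighbors} if $U_\alpha\cap U_\beta\neq\emptyset$. In that case $r_\alpha\leq2r_\beta$. The number of neighbors of an index is bounded, so we can color the indices with finitely many colors, say $\nu$, so that distinct neighbors have different colors. Choose smooth functions $\phi_\alpha$ supported in $U_\alpha$ with $\sum\phi_\alpha^2=1$ and $|d\phi_\alpha|\leq C/r_\alpha$.

Let $S$ be the compact manifold of linear isometries $\Phi:\CC^N\to(\CC^N)^\nu$, and let $e_\alpha\in S$ be the inclusion of the summand labelled by the color of $\alpha$. The group $G$ acts freely on $S$ from the right, giving a principal bundle $\pr:S\to\sB:=S/G$. The orthogonal projection of $\Phi^\dagger d\Phi$ to $\fg$ is a connection $\omega$ on this bundle. Embed $\sB$ in a Euclidean space, and let $\varpi$ be the nearest-point retraction of a small tubular neighborhood onto $\sB$.

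We shall use the following standard fact twice. Let $\mathbf A$ be a connection over $U\times[t_0,t_1]$, and identify its restrictions $\mathbf A_t$ to the slices by parallel transport in $t$. Then $\partial_t\mathbf A_t=\iota_{\partial_t}F_{\mathbf A}$, and so
\begin{equation}\label{eq:transport}
|\mathbf A_{t_1}-\mathbf A_{t_0}|(x)\leq\int_{t_0}^{t_1}|\iota_{\partial_t}F_{\mathbf A}|(x,t)\,dt.
\end{equation}

\begin{lem}[Nearby classifying maps]\label{lem:nearby}
There is $\eta_0>0$ such that any smooth maps $f_0,f_1:U\to\sB$, where $U\subset X$ is open and $|f_0-f_1|\leq\eta_0$, determine an isomorphism $f_0^*S\to f_1^*S$. Its value at $x$ is a smooth function of $(f_0(x),f_1(x))$, it moves points of $S$ by at most $C|f_0-f_1|$, and under it
\[
|f_1^*\omega-f_0^*\omega|\leq C|f_0-f_1|\left(|df_0|+|df_1|\right).
\]
\end{lem}

\begin{proof}
Apply \eqref{eq:transport} to the pullback of $\omega$ by the homotopy $\varpi((1-t)f_0+tf_1)$. The $t$-derivative of this homotopy is at most $C|f_0-f_1|$, and its $x$-derivative is at most $C(|df_0|+|df_1|)$.
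\end{proof}

A \emph{cochain} $c$ assigns to each pair of neighbors an element $c_{\alpha\beta}\in G$, with $c_{\alpha\alpha}=1$ and $c_{\beta\alpha}=c_{\alpha\beta}^{-1}$. Its \emph{defect} at $y\in Y$ is
\[
\delta_c(y):=\max\{|c_{\alpha\beta}c_{\beta\gamma}-c_{\alpha\gamma}|:\ y\in U_\alpha\cap U_\beta\cap U_\gamma\}.
\]
On $U_\alpha$, define $\Phi_\alpha:=\sum_\beta\phi_\beta e_\beta c_{\beta\alpha}$. The non-zero terms at any point have orthogonal ranges, so
\begin{equation}\label{eq:horizontal}
\Phi_\alpha^\dagger\Phi_\alpha=1,\qquad\Phi_\alpha^\dagger d\Phi_\alpha=\sum_\beta\phi_\beta\,d\phi_\beta=0.
\end{equation}
Thus $\Phi_\alpha$ maps into $S$, and $(\pr\Phi_\alpha)^*\omega$ is flat. Define
\[
f:=\varpi\Big(\sum_\gamma\phi_\gamma^2\,\pr\Phi_\gamma\Big)
\]
on the open subset $Y_c\subset Y$ where the sum lies in the tubular neighborhood of $\sB$.

\begin{lem}[Curvature is linear in the defect]\label{lem:defect}
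There is $\eta_1>0$ such that if $y=(x,r)\in U_\alpha$ and $\delta:=\delta_c(y)\leq\eta_1$, then $y\in Y_c$ and, at $y$,
\[
|f-\pr\Phi_\alpha|\leq C\delta,\qquad|df|\leq C/r,\qquad|F_{f^*\omega}|\leq C\delta/r^2.
\]
\end{lem}

\begin{proof}
If $y\in U_\gamma$, then near $y$ we have
\[
\Phi_\gamma-\Phi_\alpha c_{\alpha\gamma}=\sum_\beta\phi_\beta e_\beta(c_{\beta\gamma}-c_{\beta\alpha}c_{\alpha\gamma}).
\]
At $y$, this expression is $O(\delta)$ and its derivative is $O(\delta/r)$. Since $\pr$ is smooth and $G$-invariant and $|d\Phi_\alpha|\leq C/r$, the same bounds hold for $\pr\Phi_\gamma-\pr\Phi_\alpha$. Multiplying by $\phi_\gamma^2$, summing, and applying $\varpi$ gives
\[
|f-\pr\Phi_\alpha|+r|df-d(\pr\Phi_\alpha)|\leq C\delta\quad\text{at }y.
\]
Let $v,w\in T_yY$ have length $r$. The pairs $(df(v),df(w))$ and $(d(\pr\Phi_\alpha)(v),d(\pr\Phi_\alpha)(w))$ are then $C\delta$-close points of a fixed compact subset of $T\sB\oplus T\sB$. The function $|F_\omega(\cdot,\cdot)|$ is Lipschitz on this set and vanishes at the second pair by \eqref{eq:horizontal}. Hence $|F_{f^*\omega}(v,w)|\leq C\delta$.
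\end{proof}

\subsection{The largest scale}\label{subsec:largest}
Only the indices in $\sJ_0$ occur on the slice $r=r_0$. There they give a finite cover of $X$ by the convex balls $V_\alpha=B(x_\alpha,2r_0)$. Let $\sC$ be the manifold of cochains with indices in $\sJ_0$, which is a product of copies of $G$. Define a polynomial map on $\sC$ by
\[
R(c):=\left(c_{\alpha\beta}c_{\beta\gamma}-c_{\alpha\gamma}\right)_{V_\alpha\cap V_\beta\cap V_\gamma\neq\emptyset},
\]
and let $\sZ:=R^{-1}(0)$ be the compact set of cocycles. When $|R(c)|$ is small, the construction above gives a map $f_c:=f(\cdot,r_0):X\to\sB$ depending smoothly on $c$. Put $P_c:=f_c^*S$ and $A_c:=f_c^*\omega$. By Lemma \ref{lem:defect},
\begin{equation}\label{eq:FAc}
\|F_{A_c}\|_\infty\leq C|R(c)|.
\end{equation}
In particular, $A_c$ is flat when $c\in\sZ$.

\begin{lem}[Independence of the presentation]\label{lem:presentation}
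Admissibility does not depend on the presentation. An exponent $\lambda\in(0,1]$ is admissible if and only if $\dist(c,\sZ)\leq C|R(c)|^\lambda$ on $\sC$, for some $C$.
\end{lem}

\begin{proof}
Any two finite presentations differ by Tietze moves. Adding a relator that follows from the others changes $\sum|w_i-1|$ by a bounded factor, since the norm is invariant under conjugation and $|gh-1|\leq|g-1|+|h-1|$. Now add a generator $\sigma$ with relator $\sigma w^{-1}$. In the variable $\tau=\sigma w^{-1}$, this replaces $G^n$ by $G^n\times G$, multiplies the zero set by $\{1\}$, and adds $|\tau-1|$ to the sum. Because $\lambda\leq1$, admissibility is unchanged. It is also unchanged by adding a generator that occurs in no relator.

The nerve of $\{V_\alpha\}$ is homotopy equivalent to $X$. Identifying all its vertices shows that its edges and triangles present the free product of $\pi_1(X)$ with a free group of rank $|\sJ_0|-1$. For this presentation, $G^n=\sC$ and the sum is comparable to $|R|$.
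\end{proof}

\subsection{The approximate cocycle of a connection}\label{subsec:cochain}

\begin{lem}[Radial gauges with good centers]\label{lem:radial}
Let $A$ be a smooth connection on $P$. Over each ball $D_\alpha:=B(x_\alpha,12r_\alpha)$ there is a smooth section $\sigma_\alpha$ of $P$ such that $a_\alpha:=\sigma_\alpha^*A$ obeys
\[
\int_{D_\alpha}|a_\alpha|\leq Cr_\alpha\int_{D_\alpha}|F_A|,\qquad\sup_{D_\alpha}|a_\alpha|\leq Cr_\alpha\|F_A\|_\infty.
\]
\end{lem}

\begin{proof}
In normal coordinates, $D=D_\alpha$ is a Euclidean ball. Parallel transport along the segments issuing from $z\in D$ gives a section whose connection form obeys
\[
|a^z(y)|\leq Cr_\alpha\int_0^1|F_A|\big(z+t(y-z)\big)\,dt.
\]
This gives the second bound for every $z$. Integrate over $(y,z)\in D\times D$, taking $z+t(y-z)$ as a new variable in place of $y$ when $t\geq1/2$ and in place of $z$ when $t<1/2$. We obtain $\int_D\int_D|a^z(y)|\,dy\,dz\leq Cr_\alpha|D|\int_D|F_A|$, so some $z$ gives the first bound.
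\end{proof}

\begin{prop}[Comparison with a connection at the largest scale]\label{prop:main}
If $\eps_0$ is small enough and $A$ is a smooth connection on $P$ with $\Omega_A\neq\emptyset$, then there is $c\in\sC$ with
\[
|R(c)|\leq C\|F_A\|_1\leq C\eps_0,
\]
and there is an isomorphism $P\to P_c$ over an open neighborhood of $\Omega_A$ under which $|A-A_c|\leq CI_1F_A$ on $\Omega_A$.
\end{prop}

\begin{proof}
\emph{Step 1: The cochain.} Write $\sigma_\beta=\sigma_\alpha g_{\alpha\beta}$. Then $dg_{\alpha\beta}=g_{\alpha\beta}a_\beta-a_\alpha g_{\alpha\beta}$, and so $|dg_{\alpha\beta}|\leq|a_\alpha|+|a_\beta|$. If $\alpha$ and $\beta$ are neighbors, the ball $B_\alpha:=B(x_\alpha,3r_\alpha)$ lies in $D_\alpha\cap D_\beta$. By the Poincar\'e inequality on $B_\alpha$ and Lemma \ref{lem:radial}, some value $c_{\alpha\beta}\in G$ of $g_{\alpha\beta}$ on $B_\alpha$ satisfies
\begin{equation}\label{eq:gc}
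\int_{B_\alpha\cap B_\beta}|g_{\alpha\beta}-c_{\alpha\beta}|\leq Cr_\alpha^2\int_{D_\alpha\cup D_\beta}|F_A|,\qquad\sup_{B_\alpha\cap B_\beta}|g_{\alpha\beta}-c_{\alpha\beta}|\leq Cr_\alpha^2\|F_A\|_\infty.
\end{equation}
We make this choice for one ordering of each pair and put $c_{\beta\alpha}=c_{\alpha\beta}^{-1}$. Then \eqref{eq:gc} holds for both orderings.

If $(x,r)\in U_\alpha$, then $B(x,r/2)\subset B_\alpha$ and $D_\alpha\subset B(x,28r)$. Averaging the identity $g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma}$ over $B(x,r/2)$ and using \eqref{eq:gc}, we find
\begin{equation}\label{eq:defect}
\delta_c(x,r)\leq Cr^{2-d}\int_{B(x,28r)}|F_A|\leq C\sM F_A(x).
\end{equation}

\emph{Step 2: The largest scale.} For $x\in\Omega_A$ we have $\|F_A\|_1\leq C\sM F_A(x)\leq C\eps_0$. By \eqref{eq:defect}, the restriction of $c$ to $\sJ_0$, still denoted by $c$, obeys $|R(c)|\leq C\|F_A\|_1$. For small $\eps_0$, the pair $(P_c,A_c)$ is therefore defined over all of $X$.

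\emph{Step 3: A small scale.} Let $\rho>0$ be small, depending on $A$. By \eqref{eq:defect}, $\delta_c(\cdot,\rho)\leq C\rho^2\|F_A\|_\infty$, so $f_\rho:=f(\cdot,\rho)$ is defined on $X$. On the slice $r=\rho$ of $U_\alpha$, put
\[
\Psi_\alpha:=\sum_\beta\phi_\beta e_\beta g_{\beta\alpha}.
\]
These maps take values in $S$ and obey $\Psi_\gamma=\Psi_\alpha g_{\alpha\gamma}$. Hence $h:=\pr\Psi_\alpha$ is a well-defined map $X\to\sB$, and $\sigma_\alpha\mapsto\Psi_\alpha$ is an isomorphism $P\to h^*S$. In the section $\Psi_\alpha$, the connection $h^*\omega$ has the form $\sum_\beta\phi_\beta^2g_{\beta\alpha}^{-1}dg_{\beta\alpha}$. This form and $a_\alpha$ are both bounded by $C\rho\|F_A\|_\infty$, so $|A-h^*\omega|\leq C\rho\|F_A\|_\infty$.

By \eqref{eq:gc} and Lemma \ref{lem:defect}, we have $|h-f_\rho|\leq C\rho^2\|F_A\|_\infty$ and $|dh|+|df_\rho|\leq C/\rho$. Lemma \ref{lem:nearby} now gives an isomorphism $P\to f_\rho^*S$ under which
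\[
|A-f_\rho^*\omega|\leq C\rho\|F_A\|_\infty.
\]
Fix $\rho$ so small that the right side is at most $\|F_A\|_1$, which is at most $CI_1F_A$ at every point.

\emph{Step 4: Transport between the scales.} The set $W:=\{x:\{x\}\times[\rho,r_0]\subset Y_c\}$ is open. For small $\eps_0$ it contains $\Omega_A$, by \eqref{eq:defect} and Lemma \ref{lem:defect}. Parallel transport in $r$ for $f^*\omega$ is an isomorphism $f_\rho^*S\to P_c$ over $W$. For $x\in\Omega_A$, combining \eqref{eq:transport}, Lemma \ref{lem:defect}, and \eqref{eq:defect} gives
\[
|f_\rho^*\omega-A_c|(x)\leq C\int_0^{r_0}r^{-d}\int_{B(x,28r)}|F_A|\,dr\leq CI_1F_A(x),
\]
where the last step is Fubini's theorem. Composing with the isomorphism of Step 3 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm:flat}]
Take $c$ from Proposition \ref{prop:main}, and let $c^0\in\sZ$ be a nearest point to $c$. By Lemma \ref{lem:presentation}, $|c-c^0|\leq C\|F_A\|_1^\lambda$ for each admissible $\lambda$. We have $|f_c-f_{c^0}|\leq C|c-c^0|$, and both maps have derivative at most $C$. For small $\eps_0$, Lemma \ref{lem:nearby} identifies $P_c$ with $Q:=P_{c^0}$ so that $|A_c-A_{c^0}|\leq C|c-c^0|$. The connection $\Gamma:=A_{c^0}$ is flat, and (2) follows.

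For smooth $A$, assertion (1) is the case $\Omega_A=X$ of (2). If $A$ is only $W^{1,d/2}$, choose smooth connections $A_i\to A$ in $W^{1,d/2}$. Since $W^{1,d/2}\subset L^d$, the curvatures converge in $L^{d/2}$. Hence $\|F_{A_i}\|_*<\eps_0$ for large $i$.
\end{proof}

\section{Flatness over skeleta}\label{sec:skeleton}
Here we deduce Theorem \ref{mainthm:skeleton} by moving a skeleton into the set $\Omega_A$.

\begin{proof}[Proof of Theorem \ref{mainthm:skeleton}]
Write $K=X^{(k)}$. Clearly (3) implies (1).

Assume (1). Each $x\notin\Omega_A$ is the center of a ball $B$, of radius $r\leq2\diam X$, with $\int_B|F_A|>\eps_0r^{d-2}$. By H\"older's inequality, $r^{d-2p}\leq C\int_B|F_A|^p$. The Vitali covering lemma gives countably many disjoint such balls $B(z_i,\rho_i)$ such that the balls $B(z_i,5\rho_i)$ cover $X\setminus\Omega_A$. Since $k\leq2p$,
\begin{equation}\label{eq:content}
\sum_i\rho_i^{d-k}\leq C\sum_i\rho_i^{d-2p}\leq C\eps^p.
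\end{equation}

Embed $X$ in $\RR^L$, with nearest-point retraction $\varpi_X$. For $v$ in a small fixed ball $D\subset\RR^L$ about the origin, put $\psi_v(z)=\varpi_X(z+v)$. The maps $\psi_v:X\to X$ are uniformly Lipschitz and homotopic to the identity. For any $z,x\in X$, the set $\{v\in D:\psi_v(z)\in B(x,r)\}$ has measure at most $Cr^d$. As $K$ is covered by $C\rho_i^{-k}$ balls of radius $\rho_i$, the set of $v$ for which $\psi_v(K)$ meets $B(z_i,5\rho_i)$ has measure at most $C\rho_i^{d-k}$. If $\eps$ is small, \eqref{eq:content} leaves some $v\in D$ with $\psi_v(K)\subset\Omega_A$. With $Q$ as in Theorem \ref{mainthm:flat}, we obtain
\[
P|_K\cong(\psi_v^*P)|_K\cong(\psi_v^*Q)|_K\cong Q|_K,
\]
which is (2).

Assume (2). If $k=d$, then $P$ is flat and (3) holds, so let $k<d$. Then $k+1>2p$. The isomorphism in (2) extends to a neighborhood of $K$, where it can be approximated by a smooth one. Hence $P$ has a smooth connection $A_0$ that is flat on a neighborhood of $K$.

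In the barycentric subdivision of the triangulation, let $t(x)$ be the sum of the barycentric coordinates of $x$ at the vertices lying in $K$. In each simplex we can write $x=tx'+(1-t)x''$, where $x'\in K$ and $x''$ lies in the span of the other vertices. For $\tau\in(0,1/2)$, define
\[
h_\tau(x):=\vartheta x'+(1-\vartheta)x'',\qquad\vartheta:=\min\{t/\tau,1\}.
\]
This map is homotopic to the identity, is $(C/\tau)$-Lipschitz, and sends $\{t\geq\tau\}$ into $K$. Mollify it at a sufficiently small scale and compose with $\varpi_X$. The result is a smooth map $\tilde h_\tau$, homotopic to the identity, with $|d\tilde h_\tau|\leq C/\tau$, that sends $\{t\geq\tau\}$ into the region where $A_0$ is flat.

The curvature of $A_\tau:=\tilde h_\tau^*A_0$, a connection on $\tilde h_\tau^*P\cong P$, is thus $O(\tau^{-2})$ and vanishes outside $\{t<\tau\}$. Each $d$-simplex of the subdivision has exactly $k+1$ vertices in $K$, so this set has volume at most $C\tau^{k+1}$. Therefore $\|F_{A_\tau}\|_p^p=O(\tau^{k+1-2p})$, which tends to zero with $\tau$.
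\end{proof}

\begin{rmk}[Scale invariance is necessary]\label{rmk:weight}
Apply the last construction with $k=2$ to a non-trivial $\mathrm{SU}(2)$-bundle over $S^4$, which is not flat but is trivial over the two-skeleton. The set $\{t<\tau\}$ lies within $C\tau$ of a complex of codimension three. Hence $r^{2-d}\int_{B(x,r)}|F_{A_\tau}|=O(\min\{r^2/\tau^2,\tau/r\})$. After multiplication by a bounded weight $w(r)$ with $w(0+)=0$, the supremum over $x$ and $r$ tends to zero with $\tau$.
\end{rmk}

\section{Coulomb gauge and Sobolev distance estimate}\label{sec:Coulomb}
We now prove Theorem \ref{mainthm:Coulomb}. The estimate \eqref{eq:pointwise} makes the connection form small in a scale-invariant Morrey norm with exponent less than two. As in Rivi\`ere and Struwe \cite{RiviereStruwe}, where the exponent is two, a compensation estimate then allows us to fix the gauge.

Fix $p\in(1,\infty)$ and put
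\[
s:=\frac{2d}{2d-1},\qquad q:=\max\{2p,4d\},\qquad\|a\|_M:=\sup_{x,r}r^{1-d/s}\|a\|_{L^s(B(x,r))}.
\]
Note that $q'<s<d/(d-1)$ and $\|a\|_s\leq C\|a\|_M\leq C\|a\|_d$.

\subsection{Estimates in Morrey spaces}

\begin{lem}[Riesz potentials]\label{lem:Riesz}
One has
\[
\|I_1f\|_s\leq C\|f\|_1,\qquad\|I_1f\|_M\leq C\|f\|_*,\qquad\|I_1f\|_{2p}^2\leq C\|f\|_*\|f\|_p.
\]
\end{lem}

\begin{proof}
The kernel $\dist(\cdot,z)^{1-d}$ has norm at most $Cr^{1-d+d/s}$ in $L^s(B(x,r))$. By Minkowski's inequality, this gives the first bound. It also shows that the part of $f$ in $B(x,2r)$ contributes at most $Cr^{d/s-1}\|f\|_*$ to $\|I_1f\|_{L^s(B(x,r))}$. Summing over dyadic annuli, the rest of $f$ contributes at most $C\|f\|_*/r$ at each point of $B(x,r)$. This proves the second bound.

For the third we follow Hedberg \cite{Hedberg}. The same splitting gives $I_1f\leq C(rf^\star+\|f\|_*/r)$ for every $r>0$, where $f^\star$ is the Hardy--Littlewood maximal function. Hence $(I_1f)^2\leq C\|f\|_*f^\star$, and the maximal theorem applies.
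\end{proof}

We quote two results from harmonic analysis. The first is the Fefferman--Phong inequality in the form proved by Chiarenza and Frasca \cite{ChiarenzaFrasca}: for $1<t<s$, one has $\||a|\,\varphi\|_t\leq C\|a\|_M\|\varphi\|_{W^{1,t}}$. Taking $t=q'$ and dualizing, any pointwise bilinear product obeys
\begin{equation}\label{eq:FP}
\|a\,w\|_{W^{-1,q}}\leq C\|a\|_M\|w\|_q.
\end{equation}

The second concerns a Calder\'on--Zygmund operator $T$ on $\RR^d$, a function $\beta\in\mathrm{BMO}$, an exponent $t\in(1,\infty)$, and a Muckenhoupt $A_1$ weight $w$. The operators $T$ and $[T,\beta]$ are bounded on $L^t(w)$, with norms at most $C$ and $C\|\beta\|_{\mathrm{BMO}}$, where $C$ depends on $w$ only through its $A_1$ constant. See \cite[Chapter 7]{Duo} for $T$, and \cite{CRW, ABKP} for the commutator.

The same bounds then hold in the norm $\|\cdot\|_M$. Indeed, the weights $w(x)=(1+|x-x_0|/r)^{1/2-d}$ have a common $A_1$ constant and are bounded below on $B(x_0,r)$, and summing over dyadic annuli gives $\int|f|^sw\leq Cr^{d-s}\|f\|_M^s$.

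\subsection{Gauge fixing near a given flat connection}
Fix a smooth flat connection $\Gamma_0$ on a bundle $Q$, and write $d_0=d_{\Gamma_0}$. In this subsection, Sobolev norms are defined by $\Gamma_0$ and constants may depend on $\Gamma_0$. Let $\fh=\Ker d_0\subset\Omega^0(X;\ad Q)$, let $E$ be the space of $W^{1,q}$ sections of $\ad Q$ that are $L^2$-orthogonal to $\fh$, and let $\mathsf G$ be the Green operator of $d_0^*d_0$.

For a smooth connection $B=\Gamma_0+\gamma$ with $\|\gamma\|_{C^1}\leq1$, put $\Pi_B:=d_0\mathsf Gd_B^*$. This operator maps $L^q$ into $d_0E$, and $\Pi_Ba=0$ if and only if $d_B^*a\in\fh$. Below, $\|\cdot\|$ stands for any one of the norms $\|\cdot\|_M$, $\|\cdot\|_s$, $\|\cdot\|_{2p}$, $\|\cdot\|_q$.

\begin{lem}[Commutator estimate]\label{lem:commutator}
One has $\|\Pi_Bf\|\leq C\|f\|$ and $\|(\Pi_B-\Pi_{\Gamma_0})f\|\leq C\|\gamma\|_{C^1}\|f\|$. If $\xi\in E$, then $\|\xi\|\leq C\|d_0\xi\|$. If in addition $a\in L^q$ and $\Pi_Ba=0$, then
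\[
\|\Pi_B[a,\xi]\|\leq C\|d_0\xi\|_M\|a\|.
\]
\end{lem}

\begin{proof}
The Poincar\'e inequality gives $\|\xi\|_t\leq C\|d_0\xi\|_t$ for $1<t<\infty$. On small balls, together with Kato's inequality, it bounds the BMO seminorm of $|\xi|$ by $C\|d_0\xi\|_M$. The John--Nirenberg inequality then gives
\begin{equation}\label{eq:JN}
\|\xi\|_t\leq C_t\|d_0\xi\|_M\quad\text{for all }t<\infty.
\end{equation}
In particular, $\|\xi\|_M\leq C\|d_0\xi\|_M$. It also follows that, in any fixed chart and trivialization, a cutoff of $\xi$ has BMO norm at most $C\|d_0\xi\|_M$.

The operator $\Pi_{\Gamma_0}$ is pseudodifferential of order zero, and its principal symbol acts as the identity on the factor $\ad Q$. The difference $\Pi_B-\Pi_{\Gamma_0}$ is the operator $d_0\mathsf G$, of order $-1$, composed with multiplication by $\gamma$. We can therefore write $\Pi_B=T+K$ as follows. The operator $T$ is a finite sum of order-zero operators, each supported in a chart and acting only on the form indices in a trivialization. The operator $K$ is bounded $W^{-1,t}\to L^t$ and $L^t\to W^{1,t}$ for $1<t<\infty$, uniformly in $B$. By \eqref{eq:FP},
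\[
\|Kf\|_M\leq C\|Kf\|_q\leq C\|f\|_M.
\]
The same argument applies to $\Pi_B-\Pi_{\Gamma_0}$, with an extra factor $\|\gamma\|_{C^1}$. The summands of $T$ are Calder\'on--Zygmund operators, so the first two assertions follow.

Since $\Pi_Ba=0$,
\[
\Pi_B[a,\xi]=\big(T[a,\xi]-[Ta,\xi]\big)+K[a,\xi]-[Ka,\xi].
\]
The first term is a sum of commutators with components of cutoffs of $\xi$, and so has the required bound. In each Lebesgue norm, the other two terms are at most $C\|a\|\,\|\xi\|_t$ for large $t$, by the Sobolev and H\"older inequalities. In the Morrey norm, \eqref{eq:FP} and $q\geq2d$ give
\[
\|K[a,\xi]\|_M+\|[Ka,\xi]\|_M\leq C\big(\|K[a,\xi]\|_q+\|Ka\|_q\|\xi\|_q\big)\leq C\|a\|_M\|\xi\|_q.
\]
We conclude by \eqref{eq:JN}.
\end{proof}

\begin{prop}[Coulomb gauge modulo parallel sections]\label{prop:gauge}
There is $\kappa=\kappa(\Gamma_0,p)>0$ such that if $B=\Gamma_0+\gamma$ and $b$ are smooth and $\|\gamma\|_{C^1},\|b\|_M\leq\kappa$, then there is a smooth gauge transformation $u$ for which $a:=u^*(B+b)-B$ obeys $d_B^*a\in\fh$ and $\|a\|\leq C\|b\|$ in each of the four norms. Moreover,
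\begin{equation}\label{eq:W1p}
\|a\|_{W^{1,p}}\leq C\left(\|F_{B+b}\|_p+\|F_B\|_p+\|b\|_{2p}^2+\|b\|_s\right).
\end{equation}
\end{prop}

\begin{proof}
For $a\in L^q$, define $L_a:E\to d_0E$ by $L_a\xi:=\Pi_B(d_B\xi+[a,\xi])$. It differs from the isomorphism $d_0$ by a compact operator. Explicitly,
\[
L_a\xi=d_0\xi+(\Pi_B-\Pi_{\Gamma_0})d_0\xi+\Pi_B[\gamma,\xi]+\Pi_B[a,\xi].
\]
If $\Pi_Ba=0$ and $\kappa$ is small, Lemma \ref{lem:commutator} gives
\begin{equation}\label{eq:La}
\|d_0\xi\|\leq C\|L_a\xi\|+C\|d_0\xi\|_M\|a\|.
\end{equation}
Hence there is $\kappa_1>0$ such that, if also $\|a\|_M\leq\kappa_1$, then $\|d_0\xi\|_M\leq C\|L_a\xi\|_M$. In that case $L_a$ is injective and so invertible.

For $t\in[0,1]$ and $u$ in the Banach Lie group of $W^{1,q}$ gauge transformations, put $a=u^*(B+tb)-B\in L^q$. Consider the ordinary differential equation
\[
\dot u=u\xi,\qquad\xi=-L_a^{-1}\Pi_B(u^{-1}bu),\qquad u(0)=1.
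\]
Its right side is smooth on the open set of $(t,u)$ where $L_a$ is invertible. Along the solution, $\dot a=d_B\xi+[a,\xi]+u^{-1}bu$, so $\Pi_Ba$ remains zero. The same formula gives
\[
\frac{d}{dt}(uau^{-1})=u(d_B\xi)u^{-1}+b,\quad\text{and so}\quad\|a(t)\|\leq\int_0^t\big(\|d_B\xi\|+\|b\|\big).
\]
As long as $\|a\|_M\leq\kappa_1$, we have $\|d_0\xi\|_M\leq C\|b\|_M$, and therefore $\|a\|_M\leq C\|b\|_M$. For small $\kappa$ this is less than $\kappa_1/2$, so the bound persists.

Now \eqref{eq:La} gives $\|d_B\xi\|\leq C(\|b\|+\|a\|)$ in each norm, and Gronwall's inequality gives $\|a\|\leq C\|b\|$. In particular, $\xi$ is bounded in the Banach algebra $W^{1,q}$. Thus $u(t)$ converges in $W^{1,q}$ at the end of its interval of existence, and $L_a$ is invertible at the limit. The solution therefore extends to $t=1$.

At $t=1$, the condition $d_B^*a\in\fh$ expresses $d_B^*d_Bu$ as a smooth function of $x$, $u$, and $d_Bu$, of at most quadratic growth in $d_Bu$. Since $q/2>d$, we get $u\in W^{2,q/2}\subset C^{1}$, and bootstrapping shows that $u$ is smooth.

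Finally, $d_Ba=u^{-1}F_{B+b}u-F_B-a\wedge a$. Also $\|d_B^*a\|_p\leq C\|a\|_s$, because $d_B^*a$ lies in the finite-dimensional space $\fh$. The $L^p$ estimate for $d_0+d_0^*$, with the terms in $\gamma$ absorbed, yields \eqref{eq:W1p}.
\end{proof}

When $B$ is flat, we can remove the finite-dimensional error by moving $B$ within its gauge orbit.

\begin{prop}[Exact Coulomb gauge]\label{prop:exact}
In Proposition \ref{prop:gauge}, suppose that $B$ is flat. After decreasing $\kappa$, there is a smooth flat connection $\Gamma=B+w$ with $d_\Gamma^*(a-w)=0$ and $\|w\|_q\leq C\|a\|_s$.
\end{prop}

\begin{proof}
For one-forms, write $w\cdot a=\sum_i[w_i,a_i]$ in an orthonormal frame. Since $w\cdot w=0$,
\[
d_{B+w}^*(a-w)=d_B^*a-d_B^*w-w\cdot a.
\]
For a $W^{1,q}$ gauge transformation $v$, put $w=v^*B-B$. Let $\kappa_2>0$ be a small constant, and let $\sS$ be the set of $v$ for which
\[
\|w\|_q\leq\kappa_2\quad\text{and}\quad d_B^*w+w\cdot a\in\fh.
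\]
This set contains the identity. On $\sS$ we have $d_Bw=-w\wedge w$, and $d_0^*w$ is the projection of $\gamma\cdot w-w\cdot a$ to $\fh^\perp$. The elliptic estimate for $d_0+d_0^*$, the embedding $L^{q/2}\subset W^{-1,q}$, and \eqref{eq:FP} give
\[
\|w\|_q\leq C\big(\|d_0w\|_{W^{-1,q}}+\|d_0^*w\|_{W^{-1,q}}+\|w\|_2\big)\leq C(\kappa+\kappa_2)\|w\|_q+C\|w\|_2.
\]
Thus $\|w\|_q\leq C\|w\|_2$ on $\sS$ when $\kappa$ and $\kappa_2$ are small.

A sequence in $\sS$ has a subsequence converging uniformly and weakly in $W^{1,q}$. The corresponding forms $w$ converge weakly in $L^q$, so the limit lies in $\sS$. Hence $\|a-w\|_2$ attains its minimum at some $v\in\sS$. Comparison with $w=0$ gives $\|w\|_2^2\leq2(a,w)_{L^2}\leq C\|a\|_s\|w\|_q$. Therefore $\|w\|_q\leq C\|a\|_s$, which is less than $\kappa_2$ for small $\kappa$.

Put $\Gamma=B+w$ and $\zeta=d_\Gamma^*(a-w)\in\fh$, and consider the gauge transformations $v\exp(t\zeta+\xi)$ with $\xi\in E$. At $(t,\xi)=(0,0)$, the $\xi$-derivative of the $\fh^\perp$ component of $d_B^*w+w\cdot a$ is the $\fh^\perp$ component of $d_B^*d_\Gamma\xi+d_\Gamma\xi\cdot a$. By \eqref{eq:FP}, this operator is within $C(\kappa+\kappa_2)$ of the isomorphism $d_0^*d_0:E\to W^{-1,q}\cap\fh^\perp$. The implicit function theorem gives a curve $\xi(t)\in E$ with $\xi(0)=0$ and $v\exp(t\zeta+\xi(t))\in\sS$ for small $|t|$. By minimality,
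\[
0=\big(a-w,d_\Gamma(\zeta+\dot\xi(0))\big)_{L^2}=(\zeta,\zeta+\dot\xi(0))_{L^2}=\|\zeta\|_2^2.
\]
The equation $\zeta=0$ implies that $v$ is smooth, as in the proof of Proposition \ref{prop:gauge}.
\end{proof}

\subsection{The distance estimate and its converse}\label{subsec:assemble}
Let $c^*\in\sZ$, $Q=P_{c^*}$, and $\Gamma_0=A_{c^*}$. For $c$ in a small ball $\sN\subset\sC$ about $c^*$, Lemma \ref{lem:nearby} identifies $P_c$ with $Q$. Then $A_c=\Gamma_0+\gamma(c)$, where $\gamma(c)(x)$ is smooth in $(c,x)$ and $\gamma(c^*)=0$. We take $\sN$ so small that $\|\gamma(c)\|_{C^1}\leq\kappa(\Gamma_0,p)$ on $\sN$, and we cover $\sZ$ by finitely many such balls. The constants in the preceding subsection then depend only on $g$, $G$, and $p$.

\begin{proof}[Proof of Theorem \ref{mainthm:Coulomb}]
Take $c$ from Proposition \ref{prop:main} and a nearest point $c^0\in\sZ$. For small $\eps$, both lie in one of the balls $\sN$. Identify $P$ with $Q$, and put $B=A_{c^0}$ and $b=A-B$. Then $|b|\leq C(I_1F_A+\|F_A\|_1^\lambda)$. By Lemma \ref{lem:Riesz},
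\[
\|b\|_M\leq C\eps^\lambda,\qquad\|b\|_s\leq C\|F_A\|_1^\lambda,\qquad\|b\|_{2p}^2\leq C\big(\|F_A\|_p+\|F_A\|_1^{\lambda}\big).
\]
Propositions \ref{prop:gauge} and \ref{prop:exact} provide $u$ and a flat connection $\Gamma$ such that $\tilde a:=u^*A-\Gamma$ obeys
\[
d_\Gamma^*\tilde a=0,\qquad\|\tilde a\|_s\leq C\|b\|_s,\qquad\|\tilde a\|_{2p}\leq C\|b\|_{2p}.
\]
The $L^p$ estimate for $d_\Gamma+d_\Gamma^*$ holds with one constant for all flat connections, since each is a product connection over every small ball. As $d_\Gamma\tilde a=F_{u^*A}-\tilde a\wedge\tilde a$, we get
\[
\|\tilde a\|_{W^{1,p}_\Gamma}\leq C\big(\|F_A\|_p+\|\tilde a\|_{2p}^2+\|\tilde a\|_1\big).
\]
Replacing $\Gamma$ by $(u^{-1})^*\Gamma$ proves \eqref{eq:Sobolev}.

For the converse, by Lemma \ref{lem:presentation} it is enough to show that $\dist(c,\sZ)\leq C\delta^\lambda$ when $\delta=|R(c)|$ is small. By \eqref{eq:FAc} and the hypothesis, there is a flat connection $\Gamma$ on $P_c$ with $\|A_c-\Gamma\|_1\leq C\delta^\lambda$. Apply Lemma \ref{lem:nearby} to $\pr\Phi_\alpha$ and $f_c$ on $V_\alpha$. By \eqref{eq:horizontal} and Lemma \ref{lem:defect}, the image $\sigma_\alpha$ of $\Phi_\alpha$ is a section of $P_c$ with $|\sigma_\alpha-\Phi_\alpha|+|\sigma_\alpha^*A_c|\leq C\delta$. The transition functions of these sections are $\sigma_\alpha^\dagger\sigma_\beta=c_{\alpha\beta}+O(\delta)$.

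Let $\sigma_\alpha k_\alpha$ be a $\Gamma$-parallel section over $V_\alpha$. Then $\|dk_\alpha\|_{L^1(V_\alpha)}\leq C\delta^\lambda$. By the Poincar\'e inequality, after multiplying $k_\alpha$ on the right by a constant in $G$, we have $\|k_\alpha-1\|_{L^1(V_\alpha)}\leq C\delta^\lambda$. The transition functions $k_\alpha^{-1}\sigma_\alpha^\dagger\sigma_\beta k_\beta$ of the parallel sections are constant and form a point $c^0\in\sZ$. Averaging over $V_\alpha\cap V_\beta$ gives $|c^0_{\alpha\beta}-c_{\alpha\beta}|\leq C\delta^\lambda$.
\end{proof}

\section{Gradient inequalities for the Yang--Mills energy}\label{sec:gradient}
To prove Theorems \ref{mainthm:gradient} and \ref{mainthm:Kahler}, we find a short variation $v$ of $A$ with $d_Av$ close to $F_A$. We first solve the analogous problem for the map $R$.

\subsection{The finite-dimensional problem}
We use the following theorem of Goldman and Millson \cite[Theorem 1 and Section 9]{GoldmanMillson}. If $X$ is a closed K\"ahler manifold and $G$ is compact, then the analytic germ of the scheme $\Hom(\pi_1(X),G)$ at any representation is isomorphic to the germ at zero of a quadratic cone. This cone is defined, in the space of group one-cocycles, by the vanishing of the cup square in $H^2_\Gamma(X;\ad P)$, where $(P,\Gamma)$ is the corresponding flat bundle.

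By the proof of Lemma \ref{lem:presentation}, $R$ defines the product of this scheme with a power of $G$. An isomorphism of analytic germs lifts to their minimal embeddings. Hence, near each $c^*\in\sZ$, there are analytic coordinates $(w,t)\in\RR^e\times\RR^{e'}$ on $\sC$ in which
\begin{equation}\label{eq:cone}
R\quad\text{and}\quad(\mathsf Q(w),t)\quad\text{generate the same ideal}.
\end{equation}
Here $e=\dim\Ker dR_{c^*}$, and $\mathsf Q$ is a homogeneous quadratic map that vanishes identically if and only if the cup square does.

\begin{lem}[Infinitesimal correction of approximate cocycles]\label{lem:correction}
For every $\eta>0$ there are $\mu\in(0,1]$ and $C_\eta,\delta_0>0$ such that each $c\in\sC$ with $|R(c)|\leq\delta_0$ admits $V\in T_c\sC$ with
\begin{equation}\label{eq:V}
|dR_c(V)-R(c)|\leq\eta|R(c)|,\qquad|V|\leq C_\eta|R(c)|^\mu.
\end{equation}
One may take $\mu=1$ if $\lambda=1$ is admissible, and $\mu=1/2$ if $X$ admits a K\"ahler structure.
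\end{lem}

\begin{proof}
Let $\psi(c)\in[0,\infty]$ be the least norm of a vector satisfying the first inequality in \eqref{eq:V}. This function is semialgebraic, since $G$ is a real algebraic group, and it vanishes on $\sZ$. We claim that $\Theta(\delta):=\sup\{\psi(c):|R(c)|\leq\delta\}$ tends to zero with $\delta$. If not, the curve selection lemma \cite[Section 8.1]{BCR} gives an analytic arc $c(\tau)$ with $c(0)\in\sZ$ along which $\psi$ is bounded away from zero for $\tau>0$. Write $R(c(\tau))=\tau^n(R_0+O(\tau))$ with $R_0\neq0$. The vector $V=\tau c'(\tau)/n$ then shows that $\psi(c(\tau))=O(\tau)$, a contradiction. A semialgebraic function of $\delta$ that tends to zero is $O(\delta^\mu)$ for some $\mu>0$. This proves the first assertion.

If $\lambda=1$ is admissible, let $-V$ be the initial velocity of a shortest geodesic $[0,1]\to\sC$ from $c$ to $\sZ$. Then $|V|\leq C|R(c)|$ and $dR_c(V)-R(c)=O(|V|^2)$, which gives \eqref{eq:V} with $\mu=1$.

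Now let $X$ be K\"ahler. Say that an analytic map has \emph{property} (D) at one of its zeros if, for every $\eta>0$, the analogue of \eqref{eq:V} with $\mu=1/2$ holds on some neighborhood of that zero. This property is invariant under changes of coordinates. It depends only on the ideal generated by the map: if $\tilde R=HR$ and $R=\tilde H\tilde R$ for analytic matrices $H$ and $\tilde H$, then $|\tilde R|$ and $|R|$ are comparable and
\[
d\tilde R(V)-\tilde R=H\big(dR(V)-R\big)+dH(V)R.
\]
Also, $(\mathsf Q(w),t)$ has property (D) at $(w,0)$ if and only if $\mathsf Q$ has it at $w$. Since $\sZ$ is compact, it suffices to prove that $R$ has property (D) at each $c^*\in\sZ$. We do so by induction on $e=\dim\Ker dR_{c^*}$.

In the coordinates \eqref{eq:cone}, let $K=\{w:d\mathsf Q_w=0\}$. Both $\mathsf Q$ and $d\mathsf Q$ are invariant under translation by this linear subspace. If $K=\RR^e$, and in particular if $e=0$, then $\mathsf Q=0$ and there is nothing to prove. Otherwise, let $\Sigma$ be the unit sphere of $K^\perp$, and let $w\in\Sigma$ be a zero of $\mathsf Q$. For small $\tau>0$, the point $(\tau w,0)$ lies in $\sZ$, and the kernel of $dR$ there has dimension $\dim\Ker d\mathsf Q_w<e$. By induction, $\mathsf Q$ has property (D) at $\tau w$, and by homogeneity it has it at $w$.

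Given $\eta$, cover the zeros of $\mathsf Q$ in $\Sigma$ by finitely many of the resulting neighborhoods. On the rest of $\Sigma$, the function $|\mathsf Q|$ is bounded below and $V=w/2$ solves $d\mathsf Q_w(V)=\mathsf Q(w)$. Thus \eqref{eq:V} holds for $\mathsf Q$ on $\Sigma$, with $\mu=1/2$ and a uniform constant. These inequalities are invariant under $(w,V)\mapsto(\tau w,\tau V)$ and under translation of $w$ by $K$. They therefore hold on all of $\RR^e$, which completes the induction.
\end{proof}

\subsection{The gradient inequality}
We use the families $A_c=\Gamma_0+\gamma(c)$, $c\in\sN$, of Section \ref{subsec:assemble}, with $p=2$.

\begin{lem}[Variation of the curvature]\label{lem:Hadamard}
If $\sN$ is small enough, then for $c\in\sN$ and $V\in T_c\sC$, the form $\dot\gamma:=d\gamma_c(V)$ obeys
\[
\|d_{A_c}\dot\gamma-F_{A_c}\|_\infty\leq C|dR_c(V)-R(c)|+C|V|\,|R(c)|.
\]
\end{lem}

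\begin{proof}
We claim that $F_{A_c}(x)=H(c,x)R(c)$, where $H$ is smooth and takes values in linear maps. By a partition of unity, it is enough to prove this for $x$ near a given point $x_0$. Let $J=\{\beta\in\sJ_0:x_0\in V_\beta\}$ and fix $\alpha\in J$. Define $\hat c$ from $c$ by replacing $c_{\beta\beta'}$ with $c_{\beta\alpha}c_{\alpha\beta'}$ for $\beta,\beta'\in J$. Near $x_0$, only the $\phi_\beta$ with $\beta\in J$ are non-zero. Hence $f_{\hat c}=\pr\Phi_\alpha$ and $F_{A_{\hat c}}=0$ there.

The cochain $\hat c$ depends smoothly on $c$ and equals $c^*$ when $c=c^*$. The non-zero entries of $c-\hat c$ are, up to sign, entries of $R(c)$. Extend $c\mapsto F_{A_c}(x)$ smoothly to a neighborhood of $c^*$ in the ambient space of matrices, and integrate its derivative along the segment from $\hat c$ to $c$. This proves the claim. Differentiating in the direction $V$ gives $d_{A_c}\dot\gamma=H\,dR_c(V)+dH(V)R(c)$, and the lemma follows.
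\end{proof}

We choose the finite cover of $\sZ$ by balls $\sN$ so that Lemma \ref{lem:Hadamard} applies to each.

\begin{proof}[Proof of Theorem \ref{mainthm:gradient}]
Take $c$ from Proposition \ref{prop:main}, and apply Proposition \ref{prop:gauge} with $B=A_c$ and $b=A-A_c$, so that $|b|\leq CI_1F_A$. After a gauge transformation, $A=A_c+a$. By \eqref{eq:FAc}, \eqref{eq:W1p}, and Lemma \ref{lem:Riesz},
\[
\|a\|_{W^{1,2}}\leq C\|F_A\|_2,\qquad\|a\|_4^2\leq C\eps\|F_A\|_2,\qquad|R(c)|\leq C\|F_A\|_1\leq C\eps.
\]
Let $V$ be given by Lemma \ref{lem:correction}, and put $v:=a+\dot\gamma$. Since $d_Aa=F_A-F_{A_c}+a\wedge a$, we have
\[
d_Av-F_A=a\wedge a+[a\wedge\dot\gamma]+\big(d_{A_c}\dot\gamma-F_{A_c}\big).
\]
By Lemma \ref{lem:Hadamard},
\[
\|d_Av-F_A\|_2\leq C\big(\eps+\eta+|V|\big)\|F_A\|_2,\qquad|V|\leq C_\eta(C\eps)^\mu.
\]
Choose first $\eta$ and then $\eps$ so small that $|V|\leq1$ and $\|d_Av-F_A\|_2\leq\frac12\|F_A\|_2$. Then
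\[
\YM'(A)v=(F_A,d_Av)_{L^2}\geq\tfrac12\|F_A\|_2^2.
\]
On the other hand,
\[
\|v\|_{W_A^{1,2}}\leq C\big(\|a\|_{W^{1,2}}+|V|+\|a\|_4^2+|V|\,\|a\|_2\big)\leq C\big(\|F_A\|_2+\|F_A\|_2^\mu\big),
\]
where $C$ now includes $C_\eta$. Dividing gives \eqref{eq:gradient} with $\theta=1-\mu/2$. If $\lambda=1$ is admissible, we take $\mu=1$.
\end{proof}

\subsection{K\"ahler manifolds}

\begin{proof}[Proof of Theorem \ref{mainthm:Kahler}]
Lemma \ref{lem:correction} allows $\mu=1/2$, so the preceding proof gives $\theta=3/4$.

To see that $\lambda=1/2$ is admissible, take $\eta=1/2$ and let $|R(c)|\leq\delta_0$. Let $z\in\sC$ minimize
\[
|R(z)|^{1/2}+\frac{1}{8C_\eta}\dist(c,z).
\]
Comparison with $z=c$ gives $|R(z)|\leq\delta_0$ and $\dist(c,z)\leq8C_\eta|R(c)|^{1/2}$. Suppose that $R(z)\neq0$, and move $z$ with velocity $-V$, where $V$ obeys \eqref{eq:V} at $z$. The first term decreases at rate at least $\frac14|R(z)|^{1/2}$, while the second increases at rate at most $\frac18|R(z)|^{1/2}$. This contradicts minimality. Hence $z\in\sZ$, and Lemma \ref{lem:presentation} applies.

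In case (1), every map $\mathsf Q$ in \eqref{eq:cone} vanishes. Then $|R|$ is comparable to $\dist(\cdot,\sZ)$ near $\sZ$, so $\lambda=1$ is admissible and Theorem \ref{mainthm:gradient} gives $\theta=1/2$.

In case (2), we have $\mathsf Q(w)\neq0$ for some $c^*$ and $w$. Along the ray $(\tau w,0)$, the norm $|R|$ is comparable to $\tau^2$ and the distance to $\sZ$ is comparable to $\tau$. So no $\lambda>1/2$ is admissible.

For the gradient exponent, choose a flat connection $\Gamma$ and a $d_\Gamma$-closed one-form $h$ such that $h\wedge h$ has non-zero harmonic part $\mathcal H$. Choose $k$ with $d_\Gamma k+h\wedge h=\mathcal H$, and put $A_\tau=\Gamma+\tau h+\tau^2k$. Then $F_{A_\tau}=\tau^2\mathcal H+O(\tau^3)$ and $d_{A_\tau}^*F_{A_\tau}=O(\tau^3)$. As $\YM(A_\tau)$ is comparable to $\tau^4$, inequality \eqref{eq:gradient} forces $\theta\geq3/4$.

Finally, suppose that $b_1(X)>0$ and that $[\xi,\zeta]\neq0$ for some $\xi,\zeta\in\fg$. Let $\alpha\neq0$ be a harmonic one-form for a K\"ahler metric, with complex structure $J$ and K\"ahler form $\omega_X$. Then $J\alpha$ is closed and $\int_X\alpha\wedge J\alpha\wedge\omega_X^{d/2-1}\neq0$. At the product connection, the form $h=\alpha\,\xi+(J\alpha)\,\zeta$ has $h\wedge h=(\alpha\wedge J\alpha)[\xi,\zeta]$, which is non-zero in cohomology.
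\end{proof}

\end{document}
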